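# Higher Capelli identities by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Okounkov's higher Capelli identities by applying both sides to a monomial. Each side chooses $k$ different letters of the monomial. One side chooses them all at once. The other chooses them one by one, and the contents cancel the repeated choices. No product of differential operators is ever reordered. The same count gives the action of quantum immanants on tensors and their eigenvalues.

## 1. Introduction

**1.1.** Let $X=(x_{i\alpha})$ be an $n\times m$ matrix of independent variables over a field $\Bbbk$ of characteristic zero, and let $D=(\partial_{i\alpha})$ be the matrix of the corresponding partial derivatives. The operators
$$
E_{ij}=\sum_\alpha x_{i\alpha}\partial_{j\alpha}
$$
form the matrix $E=XD'$, where $D'$ is the transpose of $D$. They define a representation of $\mathcal U(\mathfrak{gl}(n))$, which is faithful for $m\ge n$. For $m=n$, Capelli [C] found that
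$$
\sum_{s\in S(n)}\operatorname{sgn}(s)\,E_{1,s(1)}(E_{2,s(2)}+\delta_{2,s(2)})\cdots(E_{n,s(n)}+(n-1)\delta_{n,s(n)})=\det X\,\det D. \tag{1.1}
$$

Okounkov [O1] extended (1.1) from the sign character to every irreducible character of a symmetric group. His proof uses $R$-matrices and a characterization of shifted Schur polynomials. Nazarov [N] gave a proof by means of Yangians, and Okounkov [O2] gave one by means of the Wick formula and Jucys–Murphy elements.

Molev [M] replaced the Wick formula by an induction in the algebra of differential operators. His is the simplest earlier proof known to us, and Itoh [I] has one of similar difficulty. Molev's method is extended in [JLZ], where it is related to an older identity of Williamson [W]. The universal identity of Zaitsev [Z] is equivalent to the identities proved in [M]; see [KM].

In this paper we replace the operator calculus by a count of the letters in a monomial.

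**1.2.** Put $V=\Bbbk^n$, with standard basis $e_1,\dots,e_n$, and put $E(u)=E-u\cdot 1$. In a tensor product of matrices with operator entries, the entries are multiplied in the order of the factors. The trace of such a matrix is the sum of its diagonal entries. The group $S(k)$ acts on $V^{\otimes k}$ by permuting the factors, so the elements of $\Bbbk[S(k)]$ can be treated as constant matrices.

Let $\mu$ be a partition of $k$ and let $T$ be a standard tableau of shape $\mu$. If $l$ stands in row $i$ and column $j$ of $T$, its *content* is $c_T(l)=j-i$.

Give the real irreducible $S(k)$-module labelled by $\mu$ an invariant inner product. The Young basis vector $\xi_T$ is a unit vector which, for every $l$, lies in an irreducible $S(l)$-submodule labelled by the diagram that $1,\dots,l$ occupy in $T$. Put
$$
P_T=\frac{\dim\mu}{k!}\sum_{s\in S(k)}(s\xi_T,\xi_T)\,s,
\qquad
\chi^\mu=\sum_{s\in S(k)}\chi^\mu(s)\,s .
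$$
The line through $\xi_T$ is defined over $\mathbb Q$, so both elements have rational coefficients.

**1.3.** The following is the main theorem of [O1].

**Theorem (higher Capelli identities).** *For all $n$ and $m$, every partition $\mu$ of $k$, and every standard tableau $T$ of shape $\mu$,*
$$
\operatorname{tr}\big(E(c_T(1))\otimes\cdots\otimes E(c_T(k))\cdot P_T\big)
=\operatorname{tr}\big(X^{\otimes k}\,(D')^{\otimes k}\cdot\chi^\mu/k!\big). \tag{1.2}
$$
*In particular, the left-hand side depends only on $\mu$.*

The assumption $\ell(\mu)\le n$ made in [O1] will not be needed.

**Example.** For $n=m=1$ and $\mu=(k)$, put $\theta=x\partial$. Then (1.2) says that
$$
\theta(\theta-1)\cdots(\theta-k+1)=x^k\partial^k .
$$
Both operators multiply $x^d$ by the number of ways to choose, in order, $k$ different letters out of $d$.

**1.4.** Our proof is this same verification for arbitrary $n$, $m$ and $\mu$. On a monomial of degree $d$, the operator $X^{\otimes k}(D')^{\otimes k}$ chooses $k$ different letters. The $l$-th factor $E$ chooses any one of the $d$ letters. The $l-1$ letters chosen before it contribute
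$$
J_l=(1\;l)+(2\;l)+\dots+(l-1\;\;l),
$$
and $P_T$ turns this element into the number $c_T(l)$. Subtracting the content therefore removes exactly the repeated choices.

Two steps of [M] disappear: the normal ordering of products of $x$'s and $\partial$'s, and the induction over subtableaux with its relations between matrix elements. What remains is the Leibniz rule for a monomial and the rule for conjugating a transposition. The count also finds the common value of the two sides of (1.2). This gives the eigenvalues of quantum immanants without the characterization theorem used in [O1] and [O2]. Molev's proof is itself short, and the gain over it lies in the means used more than in the number of lines.

**1.5.** The idea that contents cancel unwanted terms because they are eigenvalues of the elements $J_l$ is due to Okounkov [O2], and it also underlies [M]. Proposition 3.2 below is the counterpart, inside a symmetric group, of Molev's inductive step. Monomials are viewed as tensors in [O1, Section 4], where (1.2) is used to derive an identity on tensors; we go in the opposite direction. A different combinatorial proof of (1.1) was given by Foata and Zeilberger [FZ].

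The statements in Sections 2 and 4 are known. Our contribution is the argument of Section 3.

## 2. Two properties of $P_T$

Both properties are classical; the first is due to Jucys [J] and Murphy [Mu]. We include proofs, so that (1.2) rests only on Schur's lemma and the construction of the irreducible $S(k)$-modules.

**2.1. Proposition.** *For $l=1,\dots,k$,*
$$
J_lP_T=c_T(l)\,P_T. \tag{2.1}
$$

*Proof.* Fill a diagram $\nu$ with $1,\dots,l$, and let $\mathcal P$ and $\mathcal Q$ be its row symmetrizer and column antisymmetrizer. The irreducible module labelled by $\nu$ is the left ideal generated by $\mathcal{PQ}$. The sum $\Sigma_l$ of all transpositions in $S(l)$ is central, so it acts there as a scalar $z$:
$$
\Sigma_l\,\mathcal{PQ}=z\,\mathcal{PQ}.
$$

Suppose $p$ preserves the rows, $q$ preserves the columns, and $pq$ fixes $a$. Then $q(a)=p^{-1}(a)$ lies in both the column and the row of $a$, so $p$ and $q$ both fix $a$. Hence the identity enters $\mathcal{PQ}$ with coefficient $1$. A transposition enters with coefficient $1$, $-1$ or $0$, according as its two entries share a row, share a column, or share neither. Comparing coefficients of the identity gives
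$$
z=\sum_{(i,j)\in\nu}\big((j-1)-(i-1)\big),
$$
which is the sum of the contents of $\nu$.

Since $J_l=\Sigma_l-\Sigma_{l-1}$, we get $J_l\xi_T=c_T(l)\xi_T$. Finally, multiplying $\sum_s(s\xi_T,\xi_T)\,s$ on the left by $J_l$ gives $\sum_s(s\xi_T,J_l\xi_T)\,s$. ∎

**2.2. Proposition.**
$$
\sum_{t\in S(k)}tP_Tt^{-1}=\chi^\mu. \tag{2.2}
$$

*Proof.* The coefficient of $s$ on the left is $\frac{\dim\mu}{k!}\sum_t(t^{-1}st\,\xi_T,\xi_T)$. By Schur's lemma, $\sum_t t^{-1}st$ acts in the module labelled by $\mu$ as the scalar $k!\,\chi^\mu(s)/\dim\mu$. ∎

## 3. Proof of the main theorem

Write $c_l=c_T(l)$ and $E(T)=E(c_1)\otimes\cdots\otimes E(c_k)$.

**3.1.** Let $x_\alpha=\sum_i x_{i\alpha}e_i$ be the $\alpha$-th column of $X$. Take any $d\ge0$ and any tensor product of $d$ columns,
$$
f=x_{\alpha(k+1)}\otimes\cdots\otimes x_{\alpha(k+d)},
$$
with places numbered by $B=\{k+1,\dots,k+d\}$. Every monomial is a coordinate of some such $f$. It therefore suffices to show that the two sides of (1.2), applied coordinatewise, agree on $f$.

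For a constant tensor $v\in V^{\otimes k}$, the product $v\otimes f$ is a polynomial function with values in $V^{\otimes(k+d)}$. Our operator matrices act on such functions through the first $k$ places, and $S(k+d)$ acts by permuting all the places.

For a sequence $\mathbf b=(b_1,\dots,b_l)$ of *distinct* elements of $B$, with $l\le k$, put
$$
w_{\mathbf b}=(1\;b_1)(2\;b_2)\cdots(l\;b_l).
$$
Let $N_l$ be the sum of $w_{\mathbf b}$ over all such sequences of length $l$, with $N_0=1$. Put also $Y_l=\sum_{b\in B}(l\;b)$.

**Proposition.**
$$
X^{\otimes k}(D')^{\otimes k}\,(v\otimes f)=N_k\,(v\otimes f), \tag{3.1}
$$
$$
E(T)\,(v\otimes f)=(Y_k-c_k)\cdots(Y_1-c_1)\,(v\otimes f). \tag{3.2}
$$

*Proof.* We may take $v=e_{j_1}\otimes\cdots\otimes e_{j_k}$. The left-hand side of (3.1) is then
$$
\sum_{\beta_1,\dots,\beta_k}x_{\beta_1}\otimes\cdots\otimes x_{\beta_k}\otimes\big(\partial_{j_1\beta_1}\cdots\partial_{j_k\beta_k}f\big).
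$$
The vector $\partial_{j\beta}\,x_\alpha=\delta_{\alpha\beta}\,e_j$ is constant, so in the Leibniz rule the $k$ derivatives must fall on distinct places $b_1,\dots,b_k$. The $l$-th derivative puts $e_{j_l}$ in place $b_l$ and forces $\beta_l=\alpha(b_l)$. The column that stood in place $b_l$ thus appears in place $l$. This proves (3.1).

Let $E_l$ denote $E$ acting in place $l$. The same computation with a single derivative gives $E_l(v\otimes f)=Y_l(v\otimes f)$. For $r\ne l$, the constant matrix $Y_l$ does not involve place $r$, so it commutes with $E_r$. Now in
$$
E(T)(v\otimes f)=(E_1-c_1)\cdots(E_k-c_k)(v\otimes f)
$$
replace $E_k$ by $Y_k$ and move that factor to the left of the remaining $E_r$. Do the same with $E_{k-1},\dots,E_1$ in turn. The result is (3.2). ∎

**3.2.** The differential operators are now gone, and it remains to count.

**Proposition.** *In $\Bbbk[S(k+d)]$,*
$$
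(Y_k-c_k)\cdots(Y_1-c_1)\,P_T=N_kP_T. \tag{3.3}
$$

*Proof.* Let $w=(1\;b_1)\cdots(l-1\;\;b_{l-1})$ be a term of $N_{l-1}$. It fixes $l$ and exchanges $a$ with $b_a$, so
$$
(l\;b_a)\,w=w\,(l\;a),\qquad a<l.
$$
The places already chosen therefore contribute $wJ_l$ to $Y_lw$. By (2.1),
$$
(Y_l-c_l)\,w\,P_T=\sum_{b\in B\setminus\{b_1,\dots,b_{l-1}\}}(l\;b)\,w\,P_T .
$$
Summing over $w$ gives $(Y_l-c_l)N_{l-1}P_T=N_lP_T$. Apply this for $l=1,\dots,k$. ∎

**3.3.** We now take the trace over the first $k$ places. For $z\in\Bbbk[S(k)]$, let $z_{\mathbf b}$ be the copy of $z$ acting in the places $b_1,\dots,b_k$. The permutation $w_{\mathbf b}$ is the flip of two copies of $U=V^{\otimes k}$. The trace of $w_{\mathbf b}z$ over the first copy is $z_{\mathbf b}$, because
$$
\sum_r u_r^*(u)\,zu_r=zu
$$
for $u\in U$ and dual bases $u_r$, $u_r^*$.

Apply (3.2) with $P_Tv$ in place of $v$ and use (3.3). Apply (3.1) with $\chi^\mu v$ in place of $v$. Taking traces, we find that the two sides of (1.2) send $f$ to
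$$
\sum_{\mathbf b}(P_T)_{\mathbf b}\,f
\qquad\text{and}\qquad
\frac1{k!}\sum_{\mathbf b}\chi^\mu_{\mathbf b}\,f .
$$

The $k!$ orderings of a given set $I=\{b_1,\dots,b_k\}$ produce the $k!$ conjugates $tzt^{-1}$ of $z$. Since $\chi^\mu$ is central, its copy $\chi^\mu_I$ does not depend on the ordering. By (2.2), both sums equal
$$
\sum_{I\subset B,\ |I|=k}\chi^\mu_I\,f. \tag{3.4}
$$
The theorem is proved. ∎

## 4. Action on tensors and eigenvalues

This section is not needed for the theorem. It shows how two further results of [O1] follow from (3.4).

**4.1.** Read the left-hand side of (1.2) as an element $\mathbb S_\mu$ of $\mathcal U(\mathfrak{gl}(n))$, the *quantum immanant*. Taking $m\ge n$ shows that this element does not depend on $T$.

**Corollary.** *The element $\mathbb S_\mu$ acts on $V^{\otimes d}$ as $A=\sum_I\chi^\mu_I$, where $I$ runs over the $k$-element subsets of the $d$ places.*

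*Proof.* Take $m\ge d$ and $f=x_1\otimes\cdots\otimes x_d$. The map
$$
e_{i_1}\otimes\cdots\otimes e_{i_d}\mapsto x_{i_11}\cdots x_{i_dd}
$$
is an embedding of $\mathfrak{gl}(n)$-modules. It sends the standard basis to the coordinates of $f$. By (3.4), $\mathbb S_\mu$ acts in this basis by the transpose of $A$. The matrix $A$ is symmetric because $\chi^\mu(s)=\chi^\mu(s^{-1})$. ∎

**4.2.** Let $\lambda$ and $\mu$ have at most $n$ parts, and write $(a\downharpoonright b)=a(a-1)\cdots(a-b+1)$. The shifted Schur polynomial [OO] is
$$
s^*_\mu(\lambda)=\frac{\det\big[(\lambda_i+n-i\downharpoonright\mu_j+n-j)\big]}{\det\big[(\lambda_i+n-i\downharpoonright n-j)\big]},\qquad 1\le i,j\le n. \tag{4.1}
$$

**Corollary.** *In the irreducible $\mathfrak{gl}(n)$-module with highest weight $\lambda$, the element $\mathbb S_\mu$ acts as the scalar $s^*_\mu(\lambda)$.*

*Proof.* Put $d=|\lambda|$. The element $A$ is central in $\Bbbk[S(d)]$. By Schur–Weyl duality, $\mathbb S_\mu$ acts as the scalar by which $A$ acts in the $S(d)$-module labelled by $\lambda$. This scalar is zero if $d<k$. Otherwise it equals
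$$
\binom dk\frac1{\dim\lambda}\sum_{s\in S(k)}\chi^\mu(s)\chi^\lambda(s)=\frac{d!}{(d-k)!}\,\frac{\dim\lambda/\mu}{\dim\lambda}, \tag{4.2}
$$
by the branching rule. Here $\dim\lambda/\mu$ is the number of standard tableaux of shape $\lambda/\mu$, and is zero unless $\mu\subset\lambda$.

If $\lambda_r<\mu_r$ for some $r$, the scalar is zero. The numerator of (4.1) also vanishes, since its entries with $i\ge r\ge j$ are zero.

If $\mu\subset\lambda$, Aitken's formula [S, Corollary 7.16.3] states that
$$
\dim\lambda/\mu=(d-k)!\,\det\left[\frac1{(\lambda_i-\mu_j-i+j)!}\right]_{i,j=1}^n,
$$
where $1/a!=0$ for $a<0$. Substitute this formula and its case $\mu=\varnothing$ into (4.2). Multiplying the $i$-th row of both determinants by $(\lambda_i+n-i)!$ gives (4.1). ∎
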